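\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Es}{\mathbb S}
\newcommand{\rest}{\restriction}
\newcommand{\suppt}{\operatorname{suppt}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Semi-Eberlein limits by a single embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54D30; Secondary: 54B35, 54C15.}
\keywords{Semi-Eberlein space, inverse sequence, semi-open retraction}

\begin{abstract}
We give a short proof of the theorem of Kubi\'s and Leiderman that semi-Eberlein compacta are preserved by limits of continuous inverse sequences of semi-open retractions with metrizable kernels. The required embedding is given by one formula, and the proof uses only the definitions. We also show directly that semi-Eberlein spaces have no P-points and, without forcing, that Todor\v cevi\'c's Corson compactum is not semi-Eberlein.
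\end{abstract}

\maketitle

\section{Introduction}

A compact space is \emph{semi-Eberlein} if it has a copy in some $\R^S$ in which the points of $c_0(S)$ are dense. This class, which lies between the Eberlein and the Valdivia compacta, was introduced by Kubi\'s and Leiderman \cite{KL} and studied further in \cite{CCS, CRS}. Its basic source of examples is the preservation theorem \cite[Theorem 4.2]{KL}: the class is stable under limits of continuous inverse sequences whose successive bonding maps are semi-open retractions with metrizable kernels.

The purpose of this note is to simplify the proof of that theorem. The argument in \cite{KL}, the only one known to us, first characterizes semi-Eberlein spaces by separating families of open $F_\sigma$ sets. It then realizes the terms of the sequence as a chain of retracts of the limit, proves an extension lemma for separating families, and builds such families together with dense sets by a recursion subject to six conditions. Here we write down the embedding at the outset. It is one-to-one by inspection of the first level at which two points differ, and a short induction shows that $c_0$ is dense in its image. No separating families, coherent systems of retractions or auxiliary lemmas are needed.

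The proof is in Section 3, followed by the application to retracts of cubes. Section 4, which is independent of it, contains direct proofs of the two negative results of \cite{KL} mentioned in the abstract. We close with a question.

\section{Notation and definitions}

Spaces are Hausdorff and maps are continuous. We write $c_0(S)$ for the set of those $x\in\R^S$ for which $\{s: |x(s)|>\varepsilon\}$ is finite for all $\varepsilon>0$. It is a linear subspace of $\R^S$ and carries the product topology. Each of its points has countable support $\suppt(x)=\{s: x(s)\ne0\}$.

A map $f\colon X\to Y$ is a \emph{retraction} if it has a continuous right inverse. It is \emph{semi-open} if images of nonempty open sets have nonempty interior; in that case preimages of dense sets are dense. It has a \emph{metrizable kernel} if some map $g\colon X\to[0,1]^\omega$ is one-to-one on every fibre of $f$. Multiplying the $n$-th coordinate by $2^{-n}$, we may take $g$ with values in $c_0(\omega)$.

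Let $\Es=\langle K_\alpha; r_\alpha^\beta;\kappa\rangle$ be an inverse sequence of compact spaces, indexed by an ordinal $\kappa>0$. Its limit is the compact space of \emph{threads} $x=\langle x_\alpha\rangle_{\alpha<\kappa}$, where $r^\beta_\alpha(x_\beta)=x_\alpha$ for $\alpha\le\beta$. The sets $\{x: x_\alpha\in U\}$, with $\alpha<\kappa$ and $U\subseteq K_\alpha$ open, form a base. Therefore
\begin{equation}\label{dense}
\text{a subset of the limit is dense if all its projections are dense.}
\end{equation}
The sequence is \emph{continuous} if, for every limit ordinal $\delta<\kappa$, the bonding maps identify $K_\delta$ with the limit of the first $\delta$ terms.

\section{The preservation theorem}

Both ingredients of the proof have predecessors. Taking differences along consecutive retractions is a classical device from the theory of projectional resolutions, which goes back to Amir and Lindenstrauss \cite{AL}. The closest use of it is in Correa, Russo and Somaglia \cite[Proposition 2.5]{CRS}, a result originating in the first version of \cite{CCS}. There, differences of this kind embed a compact space of weight $\aleph_1$ that has a shrinking retractional skeleton. The distance between the two terms of our difference occurs in \cite[Lemma 4.1]{KL}, and as a cut-off function in the recursive proof of the Valdivia analogue by Kubi\'s and Michalewski \cite[Theorem 4.2]{KM}. Pulling dense sets back along the semi-open maps is taken from \cite{KL}. The simplification comes from using the difference itself as a block of coordinates, so that the embedding and the dense set are both defined before any induction starts.

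\begin{theorem}[Kubi\'s and Leiderman]\label{main}
Let $\Es=\langle K_\alpha; r_\alpha^\beta;\kappa\rangle$ be a continuous inverse sequence of compact spaces. If $K_0$ is semi-Eberlein and every $r_\alpha^{\alpha+1}$ is a semi-open retraction with a metrizable kernel, then $K=\varprojlim\Es$ is semi-Eberlein.
\end{theorem}

\begin{proof}
Let $K_0\subseteq\R^S$ with $K_0\cap c_0(S)$ dense in $K_0$. Whenever $\alpha+1<\kappa$, choose a right inverse $i_\alpha$ of $r_\alpha^{\alpha+1}$ and a map $g_\alpha\colon K_{\alpha+1}\to c_0(\omega)$ that is one-to-one on the fibres of $r_\alpha^{\alpha+1}$. For $x\in K$ put
\[
h_\alpha(x)=g_\alpha(x_{\alpha+1})-g_\alpha(i_\alpha(x_\alpha))\in c_0(\omega),
\qquad
h(x)=\bigl\langle x_0,\langle h_\alpha(x)\rangle_{\alpha+1<\kappa}\bigr\rangle .
\]
This defines a map $h\colon K\to\R^\Gamma$, where $\Gamma$ is the disjoint union of $S$ and one copy of $\omega$ for each $\alpha$.

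\smallskip
\emph{The map $h$ is an embedding.} As $K$ is compact, it suffices to check that $h$ is one-to-one. Let $x\ne x'$ and $x_0=x'_0$. The sequence is continuous, so the first level at which $x$ and $x'$ differ is a successor $\alpha+1$. Then $x_{\alpha+1}$ and $x'_{\alpha+1}$ are distinct points of the fibre over $x_\alpha=x'_\alpha$. Thus the first terms of $h_\alpha(x)$ and $h_\alpha(x')$ differ and the second terms agree, which gives $h(x)\ne h(x')$.

\smallskip
\emph{The set $D=h^{-1}[c_0(\Gamma)]$ is dense in $K$.} Any $y\in K_\beta$ extends to a thread $\hat y$: take the projections of $y$ below $\beta$, put $\hat y_{\alpha+1}=i_\alpha(\hat y_\alpha)$ for $\alpha\ge\beta$, and pass limit levels by continuity of the sequence. Then $h_\alpha(\hat y)=0$ for all $\alpha\ge\beta$. By \eqref{dense}, it is enough to show by induction that $D_\beta=\{x_\beta: x\in D\}$ is dense in $K_\beta$.

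If $y\in K_0\cap c_0(S)$, then $h(\hat y)$ is $y$ followed by zeros, so $y\in D_0$. Hence $D_0$ is dense.

Suppose $y\in K_{\alpha+1}$ lies over $x_\alpha$ for some $x\in D$. The threads $\hat y$ and $x$ agree at all levels $\le\alpha$. So $h(\hat y)$ consists of an initial part of $h(x)$, the one block $h_\alpha(\hat y)\in c_0(\omega)$, and zeros; that is, $\hat y\in D$. Hence $D_{\alpha+1}$ contains $(r_\alpha^{\alpha+1})^{-1}[D_\alpha]$, which is dense by semi-openness.

For limit $\beta$, the projections of $D_\beta$ are the dense sets $D_\alpha$, $\alpha<\beta$, and \eqref{dense} applies.
\end{proof}

\begin{remark}\label{eberlein}
Countability of the blocks was never used. The same proof works if each $r_\alpha^{\alpha+1}$ has only an \emph{Eberlein kernel}, meaning that $g_\alpha$ may take values in $c_0(S_\alpha)$ for an arbitrary set $S_\alpha$.
\end{remark}

The application below, stated for Cantor and Tikhonov cubes in \cite[Corollary 4.3]{KL}, rests on Shchepin's representation of retracts of cubes \cite{Sh}; see also \cite{K}. We include the argument for completeness.

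\begin{corollary}
Retracts of products of compact metric spaces are semi-Eberlein.
\end{corollary}

\begin{proof}
Let $\rho$ retract $C=\prod_{\xi<\kappa}C_\xi$ onto a nonempty $K\subseteq C$; we may assume that $\kappa$ is an infinite cardinal. Call $A\subseteq\kappa$ \emph{admissible} if $\rho(z)\rest A$ depends only on $z\rest A$. By the Stone--Weierstrass theorem, each map $z\mapsto\rho(z)(\xi)$ depends on countably many coordinates. Closing off, we put each $\xi$ into a countable admissible set $S_\xi$. The sets $A_\alpha=\bigcup_{\xi<\alpha}S_\xi$ are admissible too. The spaces $K_\alpha=\pr_{A_\alpha}[K]$, with restrictions as bonding maps, form a continuous inverse sequence with limit $K$. Here $K_0$ is a point, and $r^{\alpha+1}_\alpha$ has a metrizable kernel because $S_\alpha$ is countable.

Fix $A=A_\alpha$. If $z\in C$ agrees on $A$ with some $x\in K$, then $\rho(z)\rest A=\rho(x)\rest A=z\rest A$. Consequently the projection $p_\alpha\colon K\to K_\alpha$ has the right inverse $y\mapsto\rho(y\cup c)$, for any fixed $c\in\prod_{\xi\notin A}C_\xi$. For the same reason
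\[
p_\alpha[U]=K_\alpha\cap\pr_A[\rho^{-1}[U]]\qquad\text{for } U\subseteq K,
\]
so $p_\alpha$ is open. Since $p_\alpha=r_\alpha^{\alpha+1}p_{\alpha+1}$ and $p_{\alpha+1}$ is onto, $r_\alpha^{\alpha+1}$ is an open retraction. Now apply Theorem \ref{main}.
\end{proof}

\section{P-points and a Corson compactum}

A non-isolated point is a \emph{P-point} if every $G_\delta$ set containing it is a neighborhood of it. The next result is \cite[Theorem 5.2]{KL}, where it is derived from a lemma on nets and the countable tightness of $\Sigma$-products.

\begin{theorem}
No point of a semi-Eberlein space is a P-point.
\end{theorem}

\begin{proof}
Let $c_0(S)\cap K$ be dense in $K\subseteq\R^S$, and suppose $p\in K$ is a P-point. For each countable $C\subseteq S$, the $G_\delta$ set $\{x\in K: x\rest C=p\rest C\}$ is a neighborhood of $p$, so it contains a point of $c_0(S)\setminus\{p\}$. In particular $p\rest C\in c_0(C)$ for all such $C$, whence $p\in c_0(S)$. Now choose successively points $x_n\ne p$ of $K\cap c_0(S)$ that agree with $p$ on $\suppt(p)\cup\bigcup_{m<n}\suppt(x_m)$. They converge to $p$ coordinatewise. So the $G_\delta$ set $K\setminus\{x_n:n\in\omega\}$ contains $p$ but is not a neighborhood of $p$, a contradiction.
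\end{proof}

In particular $\omega_1+1$ is not semi-Eberlein. As observed in \cite{KL}, this shows that semi-openness cannot be omitted from Theorem \ref{main}.

For a tree $T$, let $P(T)\subseteq\{0,1\}^T$ be the compact space of downward closed chains. The tree is \emph{Baire} if any countable intersection of cofinal, upward closed subsets of $T$ is cofinal. The following example and its first proof, by forcing, are due to Todor\v cevi\'c \cite[Example 5.5]{KL}. We replace forcing by the standard stabilization of monotone functions on a Baire tree.

\begin{example}
Let $A\subseteq\omega_1$ be stationary and costationary, and let $T$ be the tree of compact subsets of $A$ under end-extension \cite{To2}. This tree is Baire \cite[Lemma 9.12]{To1}, and each node has uncountably many immediate successors. Its chains are countable, since $A$ contains no club, so $P(T)$ is Corson compact. We show that $P(T)$ is not semi-Eberlein.

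Let $V_t$ be the nonempty clopen set of chains containing $t$. Every nonempty open $W\subseteq V_t$ contains some $V_u$ with $u\ge t$. Indeed, $W$ contains a nonempty basic set, consisting of the chains that contain some $v\ge t$ and omit some $w_1,\dots,w_k$. Take for $u$ an immediate successor of $v$ such that $u\not\le w_j$ for all $j$.

Suppose that $P(T)$ is embedded in $\R^S$ with $c_0(S)$ dense in it. For $n\ge1$ the sets
\[
F_n(t)=\{s\in S: |x(s)|>1/n\text{ for all }x\in V_t\}
\]
are finite, because $V_t$ meets $c_0(S)$, and they increase with $t$. For all $n$ and $k$, the set
\[
\{t: |F_n(t)|\ge k,\ \text{ or }\ |F_n(u)|<k\text{ for all }u\ge t\}
\]
is cofinal and upward closed. Fix $t$ lying in all these sets. Taking $k=|F_n(t)|+1$, we see that $F_n(u)=F_n(t)$ for all $n$ and all $u\ge t$.

If $x\in V_t$ and $|x(s)|>1/n$, then this inequality holds throughout some $V_u$ with $u\ge t$, so $s\in F_n(t)$. Thus all points of $V_t$ are supported by the countable set $\bigcup_nF_n(t)$, and $V_t$ is second countable. But the immediate successors $u$ of $t$ give uncountably many pairwise disjoint open sets $V_u\subseteq V_t$, a contradiction.
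\end{example}

\section{A question}

It is shown in \cite{CRS} that a nonmetrizable scattered Eberlein compactum is never the limit of a continuous $\omega_1$-sequence of metric compacta with semi-open retractions. With the kernels of Remark \ref{eberlein}, every nonempty Eberlein compactum is reached from a point in one step. We do not know the answer to the following.

\begin{question}
Is every nonempty semi-Eberlein space the limit of a continuous inverse sequence that starts with a point and whose successive bonding maps are semi-open retractions with Eberlein kernels?
\end{question}

\end{document}
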